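# A short proof of the Benjamin–Feir stability diagram for Stokes waves with constant vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Nguyen described the spectrum near the origin for small Stokes waves with constant vorticity in finite depth, and classified the sign of the instability index. Their proofs use Kato's similarity transformation, Mathematica and Rocq. We give short proofs of both theorems at full strength. The spectral problem is reduced to one symmetric scalar equation. Reflection and translation symmetry then leave only two Fourier matrix entries to compute. The sign classification follows from the monotonicity in the depth of the coefficients of a sextic. No computer algebra is needed.

## 1. Introduction

### 1.1. Setting

Gravity and the carrier wavenumber are normalized to one. Fix the depth $h>0$ and the vorticity $\gamma\in\mathbb R$. Let $t=\tanh h$, and let $c$ be the positive root of $c^2/t-\gamma c=1$. Put
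$$
d=c^2,\qquad s=\frac td,\qquad T=t^2,\qquad q=1-T,\qquad r=\frac th,\qquad \theta=\frac{hq}{t}=\frac{2h}{\sinh 2h}.
$$
Then $r,\theta\in(0,1)$, $q=r\theta$ and $\gamma t=c(1-s)$. At fixed depth, $s\mapsto\gamma=(1-s)/\sqrt{ts}$ is a decreasing diffeomorphism of $(0,\infty)$ onto $\mathbb R$.

A Stokes wave of speed $c_\varepsilon$ occupies $\{-h<y<\eta(x)\}$ and has velocity $(-\gamma y,0)+\nabla\Phi$. Here $\eta$ and $\Phi$ are $2\pi$-periodic, $\Phi$ is harmonic, and $\Phi_y=0$ on the bottom. Let $(V,B)$ be the surface value of $\nabla\Phi$, and let $U=c_\varepsilon+\gamma\eta-V$. The kinematic and Bernoulli conditions are
$$
B=-U\eta_x,\qquad U^2+B^2+2\eta=\text{const}. \tag{1}
$$

We use two background facts, which are needed already to define the linearized operator. Analyticity in $\varepsilon$ is meant in any fixed Sobolev space.

* There is an analytic branch of such waves, with $\eta$ even and $\Phi$ odd in $x$, such that $\eta=\varepsilon t\cos x+O(\varepsilon^2)$, $V=\varepsilon c\cos x+O(\varepsilon^2)$ and $c_\varepsilon=c+O(\varepsilon^2)$. See [CV] and [CN1, Theorem 1.6].
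* There is a conformal map $Z$ from a strip $\{-h_\varepsilon<y<0\}$ onto the fluid domain, commuting with translation by $2\pi$. Its top boundary value $X+iY$ has $X$ odd and $Y$ even. Both $X-x=\varepsilon\sin x+O(\varepsilon^2)$ and $h_\varepsilon=h+O(\varepsilon^2)$ are analytic in $\varepsilon$. See [NS] and [BMV2, Section 2].

Define the real even functions
$$
p=\frac{U\circ X}{X'},\qquad a=\frac{1-p\,(B\circ X)'}{X'} .
$$
For a Floquet exponent $\mu$, let $A=-i\partial_x+\mu$ and $\tau=\tanh(h_\varepsilon A)$. The linearized operator of [CN], from $H^1(\mathbb T)^2$ to $L^2(\mathbb T)^2$, is
$$
\mathcal L_{\mu,\varepsilon}=
\begin{pmatrix}
iA\circ p-\frac{i\gamma}2\tau & A\tau\\[2pt]
-a-\frac{\gamma^2}4\,\tau/A & ipA-\frac{i\gamma}2\tau
\end{pmatrix}.
$$

### 1.2. The theorems

Set $N=1+s+s^2$ and
$$
\begin{aligned}
Q&=(2-r-\theta)s^2+2Ts+T\theta>0,\\
C&=s^2+rs+q-T,\\
S&=N^2/T+2s^3-3s^2-4s-5+(2s+7)T,\\
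\Psi(h,s)&=2(1+s)^2(rQ+C^2)-SQ .
\end{aligned}\tag{2}
$$
With $\Xi=(t-hq)^2+h^2q(d+t)^2>0$, define
$$
\Omega=htd^6\Psi,\qquad \sigma_0=\frac{c(1-\theta)}{1+s},\qquad
\mathsf c_\mu=-\frac{4d^3\Xi^2}{(d+t)^6},\qquad
\mathsf c_\varepsilon=-\frac{d^3\,\Xi\,\Psi}{(d+t)^4Q}. \tag{3}
$$
Thus $\mathsf c_\mu<0$ and $\operatorname{sign}\mathsf c_\varepsilon=-\operatorname{sign}\Omega$. These are exactly the constants of [CN]; see the Appendix. We write $O_j$ for a real-valued analytic function vanishing to order at least $j$ at the base point.

**Theorem 1** ([CN, Theorem 1.1]). *There are $\mu_0,\varepsilon_0>0$ and a neighborhood $\mathcal U$ of $0\in\mathbb C$ with the following property. For $0<\mu<\mu_0$ and $|\varepsilon|<\varepsilon_0$, the spectrum of $\mathcal L_{\mu,\varepsilon}$ in $\mathcal U$ consists of four eigenvalues, counted with multiplicity. Two are purely imaginary. The other two are*
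$$
i\mu\big(\sigma_0+O_2(\mu,\varepsilon)\big)\pm\frac\mu2\sqrt\Delta,\qquad
\Delta=\mathsf c_\mu\mu^2+\mathsf c_\varepsilon\varepsilon^2+O_3(\mu,\varepsilon).
$$

*(i) If $\Omega>0$, all four eigenvalues are purely imaginary.*

*(ii) If $\Omega<0$, there is a function $\underline\mu(\varepsilon)=|\varepsilon|\big(\sqrt{-\mathsf c_\varepsilon/\mathsf c_\mu}+O_1(\varepsilon)\big)\in[0,\mu_0)$ such that $\Delta>0$ for $0<\mu<\underline\mu(\varepsilon)$ and $\Delta<0$ for $\underline\mu(\varepsilon)<\mu<\mu_0$.*

**Theorem 2** ([CN, Theorem 1.2]).

1. *There is exactly one point $(h_{\rm crit},d_{\rm crit})\in(0,\infty)^2$ at which $\Omega=\partial_d\Omega=0$. This point and the corresponding vorticity satisfy*
$$
1.36271<h_{\rm crit}<1.36272,\quad 0.86010<d_{\rm crit}<0.86011,\quad -0.02081<\gamma_{\rm crit}<-0.02079 .
$$
2. *If $h<h_{\rm crit}$, then $\Omega>0$ for all $\gamma$. If $h=h_{\rm crit}$, then $\Omega\ge0$, with equality exactly at $\gamma_{\rm crit}$.*
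3. *If $h>h_{\rm crit}$, then $\Omega$ has exactly two zeros $\gamma_l(h)<\gamma_r(h)$, both smooth in $h$. It is negative between them and positive outside.*
4. *If $\gamma\ge2/\sqrt3$, then $\Omega>0$ at every finite depth.*

### 1.3. Previous work and what is new

For irrotational waves, the instability was predicted by Benjamin and Feir [BF] and by Whitham [W]. It was proved by Bridges and Mielke [BM] in finite depth and by Nguyen and Strauss [NS] in infinite depth; see also Hur and Yang [HY]. Berti, Maspero and Ventura [BMV1, BMV2] described the full spectrum near the origin.

With constant vorticity, the criterion was predicted by Thomas, Kharif and Manna [TKM]. We know of three rigorous treatments in finite depth.

* Chen and Nguyen [CN] prove Theorems 1 and 2. They expand a $4\times4$ matrix in Kato's basis using Mathematica, and prove Theorem 2 in Rocq.
* Fan and Sun [FS] prove a counterpart of Theorem 1. They construct bases of the generalized kernels of the operator and its adjoint, extend both by Kato's method, and block-reduce a $4\times4$ matrix. They prove some sign properties of the index and find the minimal depth numerically.
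* Hsiao, Hur and Yang [HHY], building on Hsiao's thesis, prove the instability criterion by a center-manifold reduction and a periodic Evans function.

All three use the nonlinear correction to the wave speed or wavenumber, which comes from the third-order Stokes equations.

The statements above are therefore known. **The proofs are new.**

* Our proof of Theorem 1 uses no generalized eigenvectors, perturbed bases or block decoupling. It needs neither the speed correction nor any second-order mean value. The only nonlinear information it takes from the Stokes expansion is the second harmonic, which we derive in a few lines.
* Our proof of Theorem 2 is elementary calculus. Its only transcendental numerical input is the evaluation of seven coefficients at four depths. Two of these depths serve only to obtain the decimals in part 1.

We use no lemma of [CN], [FS] or [HHY].

The general tools are classical. Lyapunov–Schmidt reduction is used for this problem in [NS], Weierstrass preparation in [HY], and division of the eigenvalue by $\mu$ in [CN, FS]. Quadratic eigenvalue problems in conformal variables are used numerically in [DS]. Our use of a symmetry to trade a diagonal entry for an off-diagonal one, in (11), is analogous to the Hugenholtz–Pines relation for the Bose gas [HP].

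## 2. Proof of Theorem 1

### 2.1. A scalar equation

Write the eigenvalue as $\lambda=i\mu\sigma$, and define
$$
K=A\coth(h_\varepsilon A),\qquad P=p-\sigma\mu A^{-1},\qquad
F(\sigma,\mu,\varepsilon)=PKP-\gamma P-a .
$$
The symbol of $\mu A^{-1}$ is $\mu/(n+\mu)$, which equals $1$ at $n=0$. The symbol of $K$ is holomorphic in $(\mu,\varepsilon)$ and $O(1+|n|)$, uniformly near $(0,0)$. Hence $F:H^1\to L^2$ is analytic in $(\sigma,\mu,\varepsilon)$, including at $\mu=0$.

For real parameters, the matrix $(F_{j,l})$ of $F$ in the basis $e^{inx}$ is real and symmetric. The reflection $\mathcal Ru(x)=u(-x)$ satisfies
$$
\mathcal R\,F(\sigma,\mu,\varepsilon)\,\mathcal R=F(\sigma,-\mu,\varepsilon). \tag{4}
$$

**Lemma 3.** *For $0<\mu<\frac12$, the number $i\mu\sigma$ is an eigenvalue of $\mathcal L_{\mu,\varepsilon}$ if and only if $\ker F(\sigma,\mu,\varepsilon)\ne0$.*

*Proof.* Put $z=iAv+\frac\gamma2u$. The map $(u,v)\mapsto(u,z)$ is a bijection from $H^1\times H^1$ onto $H^1\times L^2$. The two components of $(\mathcal L_{\mu,\varepsilon}-i\mu\sigma)(u,v)$ are
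$$
iA\,(Pu-K^{-1}z),\qquad -au+P\big(z-\tfrac\gamma2u\big)-\tfrac\gamma2K^{-1}z .
$$
The first vanishes exactly when $z=KPu$. The second is then $Fu$. ∎

### 2.2. The translation mode

Let $K_0$ be $K$ at $\mu=0$. Suppose that $\varphi+i\chi$ is the top boundary value of a holomorphic function on the strip whose imaginary part is periodic and vanishes on the bottom. The Cauchy–Riemann equations give $\varphi'=K_0\chi$.

Apply this to $Z+ih$ and to $(\Phi_x-i\Phi_y)\circ Z$. By (1) and the definition of $p$, we have $B\circ X=-pY'$ and $V\circ X=c_\varepsilon+\gamma Y-pX'$. Hence
$$
X'=K_0(Y+h),\qquad K_0(pY')=\gamma Y'-(pX')' . \tag{5}
$$
Bernoulli's law and the definition of $a$ become
$$
(pX')^2+(pY')^2+2Y=\text{const},\qquad aX'=1+p\,(pY')' . \tag{6}
$$

**Lemma 4.** *$F(\sigma,0,\varepsilon)Y'=0$ for all $\sigma$.*

*Proof.* At $\mu=0$, the operator $P$ acts on odd functions as multiplication by $p$. So (5) gives $FY'=-p(pX')'-aY'$. Multiplying by $-X'$ gives $pX'(pX')'+pY'(pY')'+Y'$, which vanishes by (6). ∎

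### 2.3. The flat state

Let $k(\xi)=\xi\coth(h\xi)$. This function is even and strictly increasing in $|\xi|$, with
$$
k(0)=\frac1h,\qquad k(1)=\frac1t,\qquad k'(1)=\frac{1-\theta}t,\qquad k''(1)=\frac{2\theta}t\Big(\frac1r-1\Big).
$$
At $\varepsilon=0$, the operator $F$ is diagonal, with entries
$$
f_n=v_n^2\,k(n+\mu)-\gamma v_n-1,\qquad v_n=c-\frac{\sigma\mu}{n+\mu}.
$$

**Modes $|n|\ge2$.** At $\mu=0$ we have $f_n=d\,(k(n)-k(1))$. This is positive and comparable to $|n|$.

**Modes $n=\pm1$.** Put $\Lambda=2c/t-\gamma=c(1+s)/t$, so that $dk'(1)=\Lambda\sigma_0$. Taylor expansion gives
$$
f_{\pm1}=\mp\Lambda(\sigma-\sigma_0)\mu+\Big(\Lambda\sigma+\frac{\sigma^2}t-2c\sigma k'(1)+\frac d2k''(1)\Big)\mu^2+O(\mu^3). \tag{7}
$$
At $\sigma=\sigma_0$, the coefficient of $\mu^2$ is
$$
\kappa=\frac1s\left(\frac{s^2(1-\theta)^2}{(1+s)^2}+\frac\theta r-\theta^2\right)=\frac{\Xi}{s(d+t)^2}>0 .
$$

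**Mode $n=0$.** At $\mu=0$ we have $f_0=(c-\sigma)^2/h-\gamma(c-\sigma)-1$. This quadratic has two distinct real roots $\sigma_\pm$. Since $c-\sigma_0=c(s+\theta)/(1+s)$, its value at $\sigma_0$ is
$$
f_*=\frac{r(s+\theta)^2-(1-s^2)(s+\theta)-s(1+s)^2}{s(1+s)^2}=-\frac{Q}{s(1+s)^2}<0. \tag{8}
$$
In particular $\sigma_0\ne\sigma_\pm$.

### 2.4. Reduction to three modes

Let $\sigma$ range over a fixed disc containing $\sigma_0$ and $\sigma_\pm$, and let $(\mu,\varepsilon)$ be small. Split the Fourier modes into low ones, $|n|\le1$, and high ones, $|n|\ge2$. By §2.3, the high block $F_{HH}:H^1\to L^2$ is invertible. Projection onto the low modes therefore identifies $\ker F$ with the kernel of the Schur complement
$$
M=F_{LL}-F_{LH}F_{HH}^{-1}F_{HL}.
$$
This $3\times3$ matrix is analytic, is real symmetric for real parameters, and inherits (4).

The terms of order $\varepsilon$ in $p$ and $a$ are multiples of $\cos x$, and $h_\varepsilon=h+O(\varepsilon^2)$. So the term of order $\varepsilon$ in $F$ has entries only at $|j-l|=1$. No high mode is adjacent to both $1$ and $-1$. Therefore
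$$
M=F_{LL}+O(\varepsilon^2),\qquad M_{1,-1}=F_{1,-1}+O(\varepsilon^3). \tag{9}
$$

Now use the basis $e_+,e_0,e_-$, where $e_0=1$ and $e_\pm=(e^{ix}\pm e^{-ix})/\sqrt2$. By (4), the entries $M_{+-}$ and $M_{0-}$ are odd in $\mu$, while $M_{++},M_{+0},M_{00},M_{--}$ are even.

For $\varepsilon\ne0$, the low part of $Y'$ is a nonzero multiple of $e_-$. By Lemma 4 and continuity, $Me_-=0$ whenever $\mu=0$. Thus the even function $M_{--}$ is divisible by $\mu^2$. It follows that
$$
\det M=\mu^2\mathcal D,\qquad
\mathcal D=\det\begin{pmatrix}
M_{++}&M_{+0}&M_{+-}/\mu\\
M_{+0}&M_{00}&M_{0-}/\mu\\
M_{+-}/\mu&M_{0-}/\mu&M_{--}/\mu^2
\end{pmatrix}, \tag{10}
$$
where every entry is analytic and even in $\mu$. By Lemma 3, for $\mu>0$ each zero $\sigma$ of $\mathcal D$ gives an eigenvalue $i\mu\sigma$.

The change of basis also gives $M_{++}-M_{--}=2M_{1,-1}$. Hence
$$
M_{++}=2F_{1,-1}+O(\varepsilon^3)\qquad\text{at }\mu=0. \tag{11}
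$$
This identity is the reason why no diagonal entry of $F$ has to be expanded in $\varepsilon$.

### 2.5. Two matrix entries

**Lemma 5.** *At $\mu=0$,*
$$
F_{1,-1}=\frac{2r(1+s)^2-S}{8s}\,\varepsilon^2+O(\varepsilon^3),\qquad
F_{1,0}\big|_{\sigma=\sigma_0}=-\frac{C}{2s}\,\varepsilon+O(\varepsilon^2).
$$

*Proof.* Let $w=\frac\varepsilon2e^{ix}$. Each function below has the form $\varphi=\varphi_0+\varphi_1w+\tilde\varphi_1\bar w+O(\varepsilon^2)$ with constant coefficients. Write $\varphi\sim\varphi_0+\varphi_1w+\varphi_2w^2$ if its $e^{2ix}$-component is $\varphi_2w^2+O(\varepsilon^3)$. These expressions multiply as polynomials modulo $w^3$. The operator $K_0$ multiplies $w$ by $1/t$ and $w^2$ by $(1+T)/t$.

Define $m$ and $b$ by
$$
Y\sim t(w+mw^2),\qquad pX'=U\circ X\sim c(1-sw+bw^2).
$$
The first identity in (5) gives $X'\sim1+w+(1+T)mw^2$. Hence
$$
p\sim c\big(1-(1+s)w+p_2w^2\big),\qquad pY'\sim ict\big(w+(2m-1-s)w^2\big),
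$$
where $p_2=b+1+s-(1+T)m$.

The $w^2$-terms of the second identity in (5) and of Bernoulli's law are
$$
(1+T)(2m-1-s)=2(1-s)m-2b,\qquad 2b+s^2-T+2sm=0 .
$$
Solving these gives
$$
2m=N/T+s,\qquad 2p_2=(1-s)(1+2s+T)-2(1+s)m .
$$

By (6), $aX'\sim1-\frac Ts\big(w+(4m-3-3s)w^2\big)$. So $a\sim1+a_1w+a_2w^2$, with
$$
sa_1=-s-T,\qquad sa_2=s+(4+3s)T-(s+sT+4T)m .
$$
Consequently
$$
2sa_2-2(1+s)p_2=\Big(\frac NT+s\Big)\big(N-(4+s)T\big)+2s+(8+6s)T-(1-s^2)(1+2s+T)=S .
$$

To leading order, only the intermediate modes $1,0,-1$ contribute to $(PKP)_{1,-1}$, and only the modes $1,0$ contribute to $(PKP)_{1,0}$. Thus
$$
\begin{aligned}
F_{1,-1}&=\frac{\varepsilon^2}4\Big[c\Lambda p_2+\frac dh(1+s)^2-a_2\Big]+O(\varepsilon^3),\\
F_{1,0}&=-\frac\varepsilon2\Big[c(1+s)\Big(\frac ct+\frac{c-\sigma}h-\gamma\Big)+a_1\Big]+O(\varepsilon^2).
\end{aligned}
$$
Now substitute $c\Lambda=(1+s)/s$, $d/h=r/s$, $c/t-\gamma=1/c$ and $c-\sigma_0=c(s+\theta)/(1+s)$. ∎

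### 2.6. The four zeros

By (7) and (10),
$$
\mathcal D(\sigma,0,0)=-\Lambda^2(\sigma-\sigma_0)^2f_0(\sigma).
$$
The simple zeros $\sigma_\pm$ continue to real zeros, by the implicit function theorem. They give two purely imaginary eigenvalues.

Near the double zero, expand in $(\sigma-\sigma_0,\mu,\varepsilon)$. By (7), (9), (11), Lemma 5 and evenness in $\mu$, the entries in (10) are
$$
\begin{aligned}
M_{++}&=\kappa\mu^2+\frac{2r(1+s)^2-S}{4s}\varepsilon^2+O_3, & M_{00}&=f_*+O_1,\\
M_{+0}&=-\frac{C}{\sqrt2\,s}\varepsilon+O_2, & M_{0-}/\mu&=O_1,\\
M_{+-}/\mu&=-\Lambda(\sigma-\sigma_0)+O_2, & M_{--}/\mu^2&=\kappa+O_1 .
\end{aligned}
$$
Taking the determinant and using (8) and (2), we get
$$
\frac{\mathcal D}{f_*}=\kappa^2\mu^2+\frac{\kappa\Psi}{4sQ}\,\varepsilon^2-\Lambda^2(\sigma-\sigma_0)^2+O_3 . \tag{12}
$$

By Weierstrass preparation, $\mathcal D$ is locally a nonvanishing analytic function times
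$$
(\sigma-\sigma_0-\rho)^2+\tfrac14\Delta ,
$$
where $\rho(\mu,\varepsilon)$ and $\Delta(\mu,\varepsilon)$ are analytic and vanish at the origin. By uniqueness of this factorization, they are real and even in $\mu$. Comparing terms of degree at most two with (12) gives $\rho=O_2$ and
$$
\Delta=-\frac{4\kappa^2}{\Lambda^2}\mu^2-\frac{\kappa\Psi}{s\Lambda^2Q}\varepsilon^2+O_3
=\mathsf c_\mu\mu^2+\mathsf c_\varepsilon\varepsilon^2+O_3 .
$$
The corresponding eigenvalues are $i\mu(\sigma_0+\rho)\pm\frac\mu2\sqrt\Delta$.

### 2.7. Conclusion

We check that there is no other small spectrum. On the $n$th Fourier mode, $\mathcal L_{0,0}$ is a $2\times2$ matrix with entries $O(1+|n|)$ and
$$
\det=-d\,n\tanh(hn)\,\big(k(n)-k(1)\big),\qquad \operatorname{tr}=i\big(2cn-\gamma\tanh(hn)\big).
$$
The determinant is asymptotic to $-dn^2$, so the resolvent maps $L^2$ to $H^1$ and is compact. Zero is a double eigenvalue for $n=0$, a simple one for $n=\pm1$, and not an eigenvalue otherwise.

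The operator $\mathcal L_{\mu,\varepsilon}:H^1\to L^2$ is continuous in $(\mu,\varepsilon)$. So for a small disc $\mathcal U$ and small parameters, its spectrum in $\mathcal U$ consists of four eigenvalues counted with multiplicity, and they vary continuously [K, IV.3]. When $\mu>0$ and $\Delta\ne0$, we have found four distinct eigenvalues, so these are all of them. Since $\Delta\not\equiv0$, the remaining case follows by continuity.

If $\Omega>0$, the quadratic part of $\Delta$ is negative definite. This proves (i).

Suppose $\Omega<0$. The function $\Delta$ is analytic in $(\mu^2,\varepsilon)$, and near the origin its derivative in $\mu^2$ is negative. By the implicit function theorem, it changes sign exactly at
$$
\mu^2=-\frac{\mathsf c_\varepsilon}{\mathsf c_\mu}\,\varepsilon^2\big(1+O_1(\varepsilon)\big).
$$
Taking the square root and shrinking $\varepsilon_0$ proves (ii). ∎

## 3. Proof of Theorem 2

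At fixed $h$, the functions $\Omega$ and $\Psi$ have the same sign, and their zeros correspond with multiplicity. So we study the sextic $\Psi=\sum_{j=0}^6\psi_js^j$ on $s>0$. From (2),
$$
\begin{aligned}
rQ+C^2&=s^4+2rs^3+(2r-2+3q)s^2+2qrs+1-3q+3q^2,\\
TS&=s^4+(4-2q)s^3+3qs^2+2q^2s+3-9q+7q^2 .
\end{aligned}
$$
Multiplying out gives
$$
\begin{aligned}
\psi_6&=(r+\theta-2q)/T=r+\theta(1-r)^2/T,\\
\psi_5&=2\psi_6-6+6r+2\theta,\\
\psi_4&=3\psi_6-10+9r-4\theta+10q,\\
\psi_3&=2\psi_6-8+(10+2q)r-6\theta+10q,\\
\psi_2&=\psi_6-8+(6+q)r+(2-10q)\theta+14q+2q^2,\\
\psi_1&=-2+6q-2q^2+4qr-2q^2\theta,\\
\psi_0&=2-6q+6q^2-(3-9q+7q^2)\theta .
\end{aligned}\tag{13}
$$
In particular $\psi_6>r>0$. In this section a prime means $d/dT$. Note that $T$ increases with $h$.

### 3.1. Monotonicity in the depth

**Lemma 6.** *For $1\le j\le6$ we have $\psi_j'<0$. Moreover, $\psi_1'<-6T$, $\psi_2'<-8T$ and $\frac16<\psi_0<2$. The functions $r$, $\theta$ and $\theta/r^2$ are decreasing.*

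*Proof.* Put $\alpha=(1-r)/T$ and $\beta=(1-\theta)/T$. The series for $h=\operatorname{artanh}t$ gives
$$
\beta=\sum_{n\ge1}\frac{2T^{n-1}}{4n^2-1}.
$$
So $\beta>\frac23$, $\beta'>0$ and $\theta'<0$.

We have $dT/dh=2T\theta/h$ and $dr/dh=-r(1-\theta)/h$. Also $r/\theta=(\sinh h/h)^2>1+h^2/3$ and $r>1-h^2/3$. Hence
$$
-r'=\frac{\beta r}{2\theta}>\frac13+\frac{h^2}9,\qquad 2T^2\alpha'=\frac r\theta+r-2>0 .
$$
The last inequality is known as the hyperbolic Wilker inequality. It gives $\alpha>\alpha(0+)=\frac13$, and so $(\log(\theta/r^2))'=(1-3\alpha)/(2q)<0$.

Differentiating $r\theta=1-T$ gives $-\theta'<1/r$. Therefore
$$
0<-\theta'<\frac1r=h\coth h<\sqrt{1+h^2}<2+\frac{h^2}6<\frac32(1-r'). \tag{14}
$$

Since $\psi_6=2-\alpha-\beta$, we have $\psi_6'<0$, and then $\psi_5'<0$. By (13), (14) and $q\theta<q<r$,
$$
\begin{aligned}
\psi_4'&<9r'-4\theta'-10<3r'-4<0,\\
\psi_3'&<10r'-6\theta'-10<r'-1<0,\\
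\psi_2'&<10\theta-8q\theta'-14-4q<18\theta-14-4q=(4-18\beta)T<-8T,\\
\psi_1'&<-6+4q-4r+6q\theta<-6T .
\end{aligned}
$$

Finally, $\psi_0<2$ because $3-9q+7q^2>0$. For the lower bound put $y=2T-1$, so that
$$
\psi_0=\tfrac14(2-\theta)(1+3y^2)-2T\theta y .
$$
If $y\le0$, this exceeds $\frac14$. If $y>0$, then $\theta<1-\frac23T$ gives $\theta<\frac23$ and $T\theta<\frac38$. Hence $\psi_0>\frac13+y^2-\frac34y>\frac16$. ∎

### 3.2. The shape of the diagram

We evaluate (13) at $T=\frac34$ and $T=\frac45$, that is, at $h=\log(2+\sqrt3)$ and $h=\log(2+\sqrt5)$. The errors are below $10^{-4}$.

| $T$ | $r$ | $\theta$ | $\psi_6$ | $\psi_5$ | $\psi_4$ | $\psi_3$ | $\psi_2$ | $\psi_1$ | $\psi_0$ |
|---|---|---|---|---|---|---|---|---|---|
| $3/4$ | 0.6576 | 0.3802 | 0.7170 | 0.1400 | −0.9513 | 0.5578 | 0.2619 | −0.0149 | 0.4235 |
| $4/5$ | 0.6196 | 0.3228 | 0.6780 | −0.2811 | −1.6812 | −0.1374 | −0.6007 | −0.4102 | 0.5622 |

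Lemma 6 turns these values into bounds on three ranges of depth.

**Shallow range, $T\le\frac34$.** Here
$$
\Psi>s^3(0.7s^3-s+0.5)+\big(0.25s^2-0.02s+\tfrac16\big)>0 .
$$
The first bracket is positive by the AM–GM inequality applied to $0.7s^3,\frac14,\frac14$. The second has negative discriminant.

**Deep range, $T\ge\frac45$.** Here $\psi_0,\psi_6>0$ and $\psi_1,\dots,\psi_5<0$. By Descartes' rule of signs, $\Psi$ has at most two positive zeros, counted with multiplicity. Also $\Psi(h,1)<2-2.4<0$. So there are exactly two zeros, both are simple, and $s=1$ lies between them.

**Middle range, $\frac34\le T\le\frac45$.** Here $r>0.61$ and $0.32<\theta<0.39$. By (14),
$$
\psi_0'=6-12q-(9-14q)\theta-(3-9q+7q^2)\theta'
$$
lies between $3-6.2\cdot0.39>0$ and $3.6-5.5\cdot0.32+1.48/0.61<4.3$. Hence $\psi_0>0.42$, and
$$
\partial_T\Psi<4.3-4.5s-6s^2<0\qquad\text{for }s\ge0.6. \tag{15}
$$

The function $G=\Psi/s^3$ tends to $+\infty$ at both ends of $(0,\infty)$. It is strictly convex in $s$, because
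$$
\begin{aligned}
\tfrac12s^5G_{ss}&=3\psi_6s^6+\psi_5s^5+\psi_2s^2+3\psi_1s+6\psi_0\\
&>2s^6-0.3s^5-0.7s^2-1.3s+2.5\\
&>s^6-1.3s+1.5>0 .
\end{aligned}
$$
Its minimum lies in $s>0.6$, because at $s=0.6$
$$
s^4G_s=3\psi_6s^6+2\psi_5s^5+\psi_4s^4-\psi_2s^2-2\psi_1s-3\psi_0<0.11+0.03+0.22+0.5-1.26<0 .
$$

By (15), the continuous function $\min_sG$ is strictly decreasing in $T$. By the other two ranges, it is positive at $T=\frac34$ and negative at $T=\frac45$. So it vanishes at exactly one depth, which we call $h_{\rm crit}$. By convexity, $\Psi$ has no zero below this depth, one double zero at it, and two simple zeros above it.

Together, the three ranges prove parts 2 and 3, and the existence and uniqueness in part 1. Smoothness of the simple zeros follows from the implicit function theorem. We have also shown:
$$
\text{the set }\{s>0:\Psi\le0\}\text{ is empty, or is an interval containing a point }s>0.6. \tag{16}
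$$

### 3.3. Proof of part 4

By the shallow case, we may assume $q\le\frac14$. Put $s_*=\frac13+\frac q{10}<0.36$.

The vorticity corresponding to $s_*$ is at most $2/\sqrt3$ if and only if
$$
(1-0.15q)^2\le(1+0.3q)\sqrt{1-q}.
$$
This holds at $q=0$ and at $q=\frac14$. The left side is convex and the right side is concave, so it holds in between. Thus $\gamma\ge2/\sqrt3$ implies $s\le s_*$. By (16), it suffices to prove $\Psi(h,s_*)>0$.

Regrouping (13) and using $\psi_6>r$ gives
$$
\begin{aligned}
\Psi>{}&2(1-3s)(1+s)^2(1+s^2)+r\,(7s^2+12s^3+12s^4+8s^5+s^6)\\
&+\theta\,(-3+2s^2-6s^3-4s^4+2s^5)+q\,(-6+6s+14s^2+10s^3+10s^4)\\
&+qr\,(4s+s^2+2s^3)+q\theta\,(9-10s^2-7q-2qs)+q^2(6-2s+2s^2).
\end{aligned}
$$
Set $s=s_*$. Bound the convex polynomials multiplying $r$ and $q$ from below by their tangents at $\frac13$. In the other terms use $\frac13\le s_*\le0.36$. Term by term,
$$
\Psi>-1.26q+r(1.4+1.09q)-3.1\theta+q(-1.96+2q)+1.51qr+5.7q\theta+5.5q^2 .
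$$
Since $q=r\theta$ and $3.22r-2.6r^2<1$, this yields
$$
\Psi>1.4r-4.1\theta+r\theta^2(5.7+7.5r).
$$

Put $z=\theta/r$. Lemma 6 and the table give $\theta/r^2<0.88$, so $r>z/0.88$. Hence
$$
\Psi/r>1.4-4.1z+7z^4+11z^5 .
$$
By AM–GM, $7z^4+3\cdot0.25\ge2.3z$ and $11z^5+4\cdot0.16\ge1.8z$. So $\Psi/r>0.01$, which proves part 4.

### 3.4. The decimals in part 1

Let
$$
(h_1,s_1)=(1.362714,\ 1.019662),\qquad (h_2,s_2)=(1.362715,\ 1.019673).
$$
Evaluating (13) gives the following values. The errors are at most $10^{-8}$ in the first eight rows, and at most $3\cdot10^{-7}$ in the last two.

| | $(h_1,s_1)$ | $(h_2,s_2)$ |
|---|---|---|
| $t$ | 0.87702104 | 0.87702128 |
| $\psi_6$ | 0.70282050 | 0.70282019 |
| $\psi_5$ | −0.01551515 | −0.01551850 |
| $\psi_4$ | −1.22561949 | −1.22562535 |
| $\psi_3$ | 0.29492706 | 0.29492146 |
| $\psi_2$ | −0.05946037 | −0.05946728 |
| $\psi_1$ | −0.16554262 | −0.16554582 |
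| $\psi_0$ | 0.47005098 | 0.47005204 |
| $\Psi$ | $23.5\cdot10^{-6}$ | $-2.2\cdot10^{-6}$ |
| $\Psi_s$ | $-8.3\cdot10^{-6}$ | $9.4\cdot10^{-6}$ |

By Lemma 6, $\Psi_s$ decreases with $h$. So $\Psi_s(h,s_1)<0<\Psi_s(h,s_2)$ for all $h\in[h_1,h_2]$. The minimum of $\Psi(h,\cdot)$ on $[s_1,s_2]$ is therefore attained in the interior.

This minimum is negative at $h_2$. It is positive at $h_1$, because the crude bound $|\Psi_{ss}|<50$ shows that $\Psi(h_1,\cdot)$ varies by less than $10^{-8}$ on $[s_1,s_2]$. So the minimum vanishes at some intermediate depth. This gives a double zero in $(h_1,h_2)\times(s_1,s_2)$, which by uniqueness is the critical point.

On this rectangle,
$$
0.8601002<d=\frac ts<0.8601099,\qquad -0.020804<\gamma=\frac{1-s}{\sqrt{ts}}<-0.020791 .
$$
This completes the proof of Theorem 2. ∎

## Appendix. Agreement with the formulas of [CN]

This appendix only translates notation. Substituting $s=t/d$, $r=t/h$ and $\theta=hq/t$ gives
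$$
\sigma_0=\frac{c^3(ht^2-h+t)}{t(d+t)},\qquad \Xi=t^4+q\big(h^2d^2+2h^2td+(h-t)^2\big),
$$
and
$$
\Pi:=(dht-hd-ht+h-t)(dht+hd+ht+h-t)=-\frac{hd^2}{t}\,Q .
$$
So $\mathsf c_\varepsilon=\Omega\,\Xi/\big(dt^2(d+t)^4\Pi\big)$, which is the formula in [CN]. The formula for $\mathsf c_\mu$ in (3) is already in their form.

The coefficient of $d^j$ in $\Omega$ is $\Omega^{(j)}=ht^{7-j}\psi_{6-j}$. By (13),
$$
\begin{aligned}
\Omega^{(0)}&=t^4\big[q(h-t)^2+t^4\big],\\
\Omega^{(1)}&=2t^3\big[(h-t)^2-ht^3+3t^4-h^2t^4\big],\\
\Omega^{(2)}&=t^2\big[3(h-t)^2+h^2t^2(4t^2-7)+2ht^3(3-5t^2)+9t^4\big],\\
\Omega^{(3)}&=2t\big[(h-t)^2+h^2t^2(3t^2-4)+ht^3(3-5t^2)+t^4(6-t^2)\big],\\
\Omega^{(4)}&=(h-t)^2+h^2t^2(-9+18t^2-10t^4)+2ht^3(5-9t^2+t^4)+t^4(7-t^2),\\
\Omega^{(5)}&=2t\big[-h^2q^3+ht(1-t^2-t^4)+2t^2q\big],\\
\Omega^{(6)}&=h\big[2t(1-3t^2+3t^4)-hq(1-5t^2+7t^4)\big].
\end{aligned}
$$
These are the coefficients of the sextic $\Omega_\sharp$ in [CN].
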